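\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\cH{{\mathcal H}}
\def\tH{\widetilde{\mathcal H}}
\def\cO{{\mathcal O}}
\def\one{{\mathbf 1}}
\def\ord{\operatorname{ord}}
\def\CR{\operatorname{cr}}
\def\PGL{\operatorname{PGL}}
\def\SL{\operatorname{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{All tame pure-cycle $4$-point Hurwitz numbers of genus $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of genus-$0$ covers of the projective line in
characteristic $p$ with four generic branch points and one ramification
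point over each, for every prime, every degree and all tame ramification
indices. For one class of types, including all those with indices below
$p^2$, the answer is a recursion on base-$p$ digits. For all other types
it is the number of simple roots of a Toeplitz determinant over $\FF_p$.
The second case is arithmetic in nature: class numbers and supersingular
primes appear in the answer. We also describe the covers over every
special branch locus. The proof is based on elementary transformations of
rank-$2$ bundles.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with counting tame covers $f:\PP^1\to\PP^1$ with
four branch points in characteristic $p>0$. A {\em type} is a vector
$e=(e_1,\dots,e_4)$ of positive integers prime to $p$ with even sum
$2d+2$. A {\em cover of type $e$} is a separable map of degree $d$,
together with distinct points $P_1,\dots,P_4$ at which the ramification
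indices are $e_1,\dots,e_4$. Such a map is unramified elsewhere. The
{\em $p$-Hurwitz number} $h_p(e)$ counts these covers up to isomorphism,
subject to $f(P_i)=Q_i$ for four given generic points $Q_i$. If all
$e_i\le d$, the corresponding number over $\CC$ is
$h(e)=\min_ie_i(d+1-e_i)$, by Liu and Osserman \cite{LO}.

For $d<p$ one has $h_p(e)=h(e)$. Bouw and Osserman
\cite[Theorem 1.1]{BO} used stable reduction to prove that
$h_p(e)=h(e)-p$ when $d=p$ and all $e_i<p$. Bouw and Zapponi \cite{BZ}
computed $h_p(e)$ when all $e_i<p$ and $e_4=p-1$, and studied some types
with one index larger than $p$. Osserman settled the case of three points
for all tame indices \cite{Os2}. He also counted maps with indices below
$p$ whose ramification points, rather than branch points, are prescribed
\cite{Os1}. Here we compute $h_p(e)$ for every type and every prime,
including the types that occur only for special positions of the
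ramification points.

We need some notation. For $a\in\RR^4$ put $|a|=\sum_i|a_i|$, and call
$b\in\ZZ^4$ {\em even} or {\em odd} according to the parity of $|b|$.
A type $e$ is {\em $p$-admissible} if
\[
|e-p^nb|>p^n\qquad\text{for all $n\ge1$ and all odd $b\in\ZZ^4$}.
\]
Unless stated otherwise, $j$ runs over $1,2,3$, and
$\{j,k,l\}=\{1,2,3\}$. For $a\in[0,p]^4$ put
\[
A_j(a)=\max(|a_j-a_4|,|a_k-a_l|),\quad
B_j(a)=\max(|p-a_j-a_4|,|p-a_k-a_l|).
\]
The number $\delta(a)=p-A_j(a)-B_j(a)$ does not depend on $j$.

Let $c_0=e$, and $c_n=(\lfloor e_i/p^n\rfloor+\frac12)_i$ for $n\ge1$.
Let $x_n$ be the vector of distances from the entries of $c_n$ to
$2p\ZZ$, and put $\delta_n=\delta(x_n)$. We define integers $\eta_n$ and
$\beta_{n,j}\in\{0,1\}$ by descending recursion. For $p^n>\max e_i$ put
$\eta_n=1$ and $\beta_{n,j}=0$. In general let $\kappa_{n,j}$ be
$A_j(x_n)$ if $\beta_{n+1,j}=0$ and $B_j(x_n)$ if $\beta_{n+1,j}=1$, and
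put
\begin{equation}\label{eq:rec}
\begin{aligned}
\eta_n&=\delta_n\Bigl(\delta_n+\sum_j\kappa_{n,j}+p(\eta_{n+1}-1)\Bigr),\\
\beta_{n,j}&\equiv\kappa_{n,j}+p\beta_{n+1,j}\pmod 2.
\end{aligned}
\end{equation}
Finally, for a power $q$ of $p$ and an even $t\in(0,q)^4$ with
$|t|=2r+2<2q$, define $T_{q,t}\in\FF_p[\mu]$ by
\[
T_{q,t}(\mu)=\det(\gamma_{r+1+i-i'})_{1\le i,i'\le q-r-1},\qquad
\sum_i\gamma_ix^i=x^{t_1}(x-1)^{t_2}(x-\mu)^{t_4}.
\]
We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $p$ be any prime and $e$ any type. If $e$ is not $p$-admissible, then
$h_p(e)=0$. Suppose that $e$ is $p$-admissible.
\begin{itemize}
\item[(a)] We have $h_p(e)\le\eta_0/4$. If $\delta_n\ne0$ for all
$n\ge2$, in particular if all $e_i<p^2$, then
\[
h_p(e)=\eta_0/4.
\]
\item[(b)] Suppose that $\delta_n=0$ for some $n\ge1$. Take the largest
such $n$, and put $q=p^n$. There is an odd $b$ with $|c_n-pb|=p$. Let $w$
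be the vertex farthest from $pb$ of the unit cube with center $c_n$, and
put $t_i=|e_i-qw_i|$. Then $h_p(e)$ is the number of simple roots of
$T_{q,t}$ in $\bar\FF_p\smallsetminus\{0,1\}$.
\end{itemize}
\end{thm}

For example, let $2\le e_i<p=d$ and $N=\min_i\min(e_i,p+1-e_i)$. The
recursion has one step and gives $(N-1)(p-N)=h(e)-p$, which is the theorem
of Bouw and Osserman. For $p=5$ and $e=(2,3,6,7)$ it gives $\eta_1=3$ and
$\eta_0=32$, so $h_5(e)=8$, while $h(e)=14$.

Part (b) is a root count and not a closed formula. One would like an
elementary formula such as (a) to hold for all types. The next result
shows that this is too much to ask.

\begin{thm}\label{thm:arith}
Let $p\ge5$ and $M=p(p+1)/2$.
\begin{itemize}
\item[(a)] For $e=(M-1,\,M-1,\,3M-2p+1,\,M-1)$ we have
\[
h_p(e)=\begin{cases}p-2&\text{if }p\equiv1\pmod4,\\
p-2-3\,\#\mathrm{Cl}(\QQ(\sqrt{-p}))&\text{if }p\equiv3\pmod4.\end{cases}
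\]
\item[(b)] For $e=(M-p+2,\,M-2,\,3M-p-3,\,M-1)$ we have $h_p(e)=0$ if the
elliptic curve $y^2=x(x-1)(x+\frac12)$ is supersingular at $p$, and
$h_p(e)=1$ otherwise. In particular, no quasi-polynomial in $p$ agrees
with $h_p(e)$ for all large $p$.
\end{itemize}
\end{thm}

The method also applies when the branch points are not generic. Put
$U=\PP^1\smallsetminus\{0,1,\infty\}$ and $\one=(1,1,1,1)$. Let
$\cH_e\subset U\times U$ be the set of $(\mu,\lambda)$ for which there is
a cover of type $e$ with ramification points $(0,1,\infty,\mu)$ over
$(0,1,\infty,\lambda)$. This cover is unique, so $\cH_e$ is the Hurwitz
curve.

\begin{thm}\label{thm:curve}
Let $e$ be $p$-admissible.
\begin{itemize}
\item[(a)] There is a closed subscheme $\tH_e\subset U\times U$, given by
\eqref{eq:curve} below, which is finite and \'etale of degree $\eta_0/4$
over the $\lambda$-line $U$. One obtains $\cH_e$ from it by removing the
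points such that $(\mu^{p^m},\lambda)\in\cH_w$ for some $m\ge1$ and some
type $w$ with $|w-e/p^m|\le2$.
\item[(b)] If all $e_i<p\le d$, the number of covers over $\lambda\in U$
is $h_p(e)-1$ when $T_{p,p\one-e}(\lambda)=0$, and $h_p(e)$ otherwise.
The first case occurs for exactly $(d+1-p)\delta_0/2$ values of $\lambda$.
\end{itemize}
\end{thm}

For $d=p$, a statement like (b) is announced without proof in
\cite[Remark 8.3]{BO}.

The proof writes the equation of $\tH_e$ as a composition of maps, one for
each base-$p$ digit of $e$, and follows the degrees through this
composition. Several of the ideas have earlier sources. Detecting covers by
the absence of inseparable maps is Osserman's method \cite{Os1,Os2}, and
$p$-admissibility is the four-point analogue of his condition in
\cite[Theorem 2.4]{Os2}. Its formulation by distances to odd vectors
follows Han's theorem on syzygy gaps, and Section \ref{sec:stab} parallels
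Monsky's proof of that theorem \cite{Mo}. Special elementary transformations
occur in \cite[Lemma 5.2]{Os1} and \cite{BZ}. The relation between tame
covers and dormant opers is due to Mochizuki and Osserman, and was extended
to large indices by Wakabayashi \cite{Wa1}. Our transition maps are
coordinate versions of Frobenius pull-back of parabolic bundles, for which
see \cite{Wa2}. Our determinants are analogous to those in the theory of
Schlesinger transformations \cite{MT}. We prove directly what we need from
these circles of ideas.

Section \ref{sec:small} recalls the known facts in degree less than $p$.
Sections \ref{sec:stab} and \ref{sec:elem} introduce stability and
elementary transformations. In Section \ref{sec:eq} we study the equations
of Hurwitz curves of small degree, and in Section \ref{sec:trans} we use
them to derive the recursion \eqref{eq:rec}. Section \ref{sec:curve} proves
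Theorem \ref{thm:curve}(a), and Section \ref{sec:proof} proves the
remaining statements.

\section{The situation in degree less than $p$}\label{sec:small}

Throughout, $K$ is an algebraically closed field of characteristic $p$,
which we enlarge when needed. We put $(P_1,\dots,P_4)=(0,1,\infty,\mu)$ and
$Q_\lambda=(0,1,\infty,\lambda)$. We use the local parameters $z_1(x)=x$,
$z_2(x)=1-x$, $z_3(x)=1/x$ at $P_1,P_2,P_3$. The standard basis of $\RR^4$
is $\epsilon_1,\dots,\epsilon_4$, and unit cubes have integral vertices.

For $a\in[0,p]^4$ put
\begin{gather*}
Z_0=|a|/2-p,\qquad Z_j=(a_j+a_4-a_k-a_l)/2,\qquad C_j=p-B_j,\\
N=\min_i\min(a_i,|a|/2-a_i),\qquad h=N(|a|/2-N).
\end{gather*}
The map $a\mapsto(|a|/2,Z_1,Z_2,Z_3)$ is orthogonal. One checks that
\[
A_j=|Z_k|+|Z_l|,\qquad B_j=|Z_0|+|Z_j|,\qquad 2N=|a|/2-\sum_j|Z_j|.
\]
It follows that
\begin{gather}
\delta=C_j-A_j=p-\sum_{j=0}^3|Z_j|=2N-2\max(Z_0,0),\label{eq:delta}\\
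4h=2N\Bigl(2N+\sum_jA_j\Bigr)=\sum_ia_i^2-\sum_jA_j^2.\label{eq:h}
\end{gather}

\begin{thm}\label{thm:LO}
Let $d<p$, and let the $a_i$ be integers with $1\le a_i\le d$.
\begin{itemize}
\item[(a)] If $a_1+a_2+a_3=2d+1$, there is a unique separable map of degree
$d$ over $K$ fixing $0,1,\infty$ with ramification indices $a_1,a_2,a_3$.
\item[(b)] If $a_1+\dots+a_4=2d+2$, then $h_p(a)=h(a)$.
\end{itemize}
\end{thm}

Over $\CC$ these are Lemma 2.1 and Theorem 4.2 of \cite{LO}. They carry
over to $K$ by \cite[XIII, Corollaire 2.12]{SGA}, since $p\nmid d!$. An
index $1$ causes no difficulty. In (a) the map is then a power map in
suitable coordinates, and in (b) there are $d=h(a)$ choices for the
unramified marked point.

\begin{lem}\label{lem:branch}
Let $a\in[0,p]^4$ be even, and let $m\in\{A_j+1,A_j+3,\dots,C_j-1\}$. Then
$\cH_a$ has a point $(\mu,\lambda)$ over $K((s))$ such that $z_j(\mu)$ has
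valuation $1$ and $z_j(\lambda)$ has valuation $m$.
\end{lem}

\begin{proof}
The conditions on $m$ say that Theorem \ref{thm:LO}(a) applies to
$(a_j,a_4,m)$ and to $(a_k,a_l,m)$. Glue these two covers at their points
of index $m$. At every other point over the node, attach a line mapping
isomorphically to the opposite component of the base. This is an admissible
cover of genus $0$, and it is tame because all indices are less than $p$.

A tame admissible cover deforms over any deformation of its marked base,
once suitable roots of the node parameter are chosen (\cite{We}; see also
\cite[\S2]{BO}). Here the base has local equation $uv=s^m$ over $K[[s]]$.
At the point of index $m$ the cover is $xy=s$, $u=x^m$, $v=y^m$. These nodes
separate the marked points $j,4$ from $k,l$, and their thicknesses are the
valuations of $z_j(\lambda)$ and $z_j(\mu)$.
\end{proof}

\section{Stability}\label{sec:stab}

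A {\em configuration} is a pair $(\mu,Q)$ with $\mu\in U$ and
$Q\in(\PP^1)^4$. The $Q_i$ may coincide. A {\em map} is an element
$f\in\PP^1(K(x))$, possibly constant. It is {\em separable} if it does not
lie in $\PP^1(K(x^p))$. Let $o_i(f)$ be the multiplicity of $P_i$ in
$f^*Q_i$, which is $\infty$ if $f$ is the constant $Q_i$. For
$a\in\RR^4_{\ge0}$ put
\[
\iota(f,a)=\iota_{\mu,Q}(f,a)=2\sum_i\min(a_i,o_i(f))-|a|-2\deg f.
\]

\begin{defn}
A configuration is {\em $a$-stable} if $\iota(f,a)<0$ for all maps $f$, and
{\em $a$-semistable} if $\iota(f,a)\le0$ for all maps $f$.
\end{defn}

On each unit cube, $\iota(f,a)=\iota(f,w)-|a-w|$ for some vertex $w$. In
particular $|\iota(f,a)-\iota(f,a')|\le|a-a'|$. For a power $q$ of $p$ we
have
\begin{equation}\label{eq:frob}
\iota_{\mu,Q}(g(x^q),qa)=q\,\iota_{\mu^q,Q}(g,a).
\end{equation}
The graphs of distinct maps $f,g$ have intersection number
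$\deg f+\deg g$, and this is at least $\sum_i\min(o_i(f),o_i(g))$. Since
$\min(a,o)+\min(a,o')-a\le\min(o,o')$, we get
\begin{equation}\label{eq:two}
\iota(f,a)+\iota(g,a)\le0\qquad(f\ne g).
\end{equation}
For separable $f$, the Riemann--Hurwitz formula gives the inequality in
\begin{equation}\label{eq:RH}
\iota(f,a)+|a-o(f)|=|o(f)|-2\deg f\le2.
\end{equation}
Equality holds exactly when $o(f)$ is a type and $f$ is a cover of that
type. So a cover of type $a$ on $(\mu,Q)$, meaning one with $f(P_i)=Q_i$,
is the same as a separable map with $\iota(f,a)\ge2$. It is unique by
\eqref{eq:two}.

Let $W_n$ be the space of pairs $s=(s_0,s_1)$ of binary forms of degree
$n$, and let $\ell_i$ be a linear form with zero $Q_i$. For
$a\in\ZZ^4_{\ge0}$ consider the $|a|$ linear conditions
\begin{equation}\label{eq:lin}
\ord_{P_i}\ell_i(s)\ge a_i\qquad(1\le i\le4).
\end{equation}
A map $f$ is represented by a nonzero solution in $W_n$ if and only if
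$\deg f+\sum_i\max(a_i-o_i(f),0)\le n$, that is, $\iota(f,a)\ge|a|-2n$.
Counting dimensions, we find:
\begin{equation}\label{eq:odd}
\text{if $a$ is odd, then some map $f$ has $\iota(f,a)\ge1$.}
\end{equation}
If $|a|=2n+2$, let $\tau_a(\mu,Q)$ be the determinant of \eqref{eq:lin} on
$W_n$, with $\tau_0=1$. It is a polynomial over $\FF_p$ in $\mu$ and the
$\ell_i$. It has degree $a_i$ in $\ell_i$ and is invariant under $\SL_2$.
It vanishes if and only if some map has $\iota(f,a)\ge2$.

\begin{lem}\label{lem:simple}
Let $a$ be even. There is a cover of type $a$ on $(\mu,Q)$ if and only if
$\mu$ is a simple root of $\tau_a(\,\cdot\,,Q)$. In particular, $\cH_a$
has no point whose coordinates are algebraically independent over $\FF_p$.
\end{lem}

\begin{proof}
Let $f$ be a cover. By \eqref{eq:two}, the solutions of \eqref{eq:lin}
form a line. If the root were not simple, a generator of this line would
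lift to a solution over $K[\varepsilon]/(\varepsilon^2)$ with
$P_4=\mu+\varepsilon$. In local coordinates the resulting deformation
$\tilde f$ is a unit times $z^{a_i}$ at $P_i$ for $i\le3$, and a unit times
$(z-\varepsilon)^{a_4}$ at $P_4$. So $\partial_\varepsilon\tilde f/df$ is a
regular vector field on $\PP^1$ which vanishes at $P_1,P_2,P_3$ but not at
$P_4$. This is impossible.

Conversely, suppose that $\tau_a(\mu,Q)=0$ and there is no cover. Then
$\iota(f,a)\ge2$ for some $f$ which is not separable. Thus $o_4(f)$ is
infinite or divisible by $p$, and is unchanged when $\mu$ is replaced by
$\mu+\varepsilon$. Take a solution representing $f$, and replace $\mu$ by
$\mu+\varepsilon$ in the common factors $x-\mu$ of its two forms. This is a
solution over $K[\varepsilon]/(\varepsilon^2)$, so the root is not simple.
\end{proof}

\begin{lem}\label{lem:stable}
Let $e$ be a type, $\lambda\in U$ and $n\ge1$.
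\begin{itemize}
\item[(a)] If $(\mu,\lambda)\in\cH_e$, then $(\mu^{p^n},Q_\lambda)$ is
$e/p^n$-stable, and $e$ is $p$-admissible.
\item[(b)] Let $e$ be $p$-admissible. Then $(\mu^{p^n},Q_\lambda)$ fails to
be $e/p^n$-stable if and only if $(\mu^{p^m},\lambda)\in\cH_w$ for some
$m\ge n$ and some type $w$ with $|w-e/p^m|\le2$. Any such $w$ is a vertex
of the unit cube containing $e/p^m$.
\end{itemize}
\end{lem}

\begin{proof}
Stability in (a) follows from \eqref{eq:frob} and \eqref{eq:two}. If
$|e/p^n-b|\le1$ with $b$ odd, then $b\ge0$, and \eqref{eq:odd} contradicts
stability.

In (b), the condition is sufficient by \eqref{eq:frob} and \eqref{eq:RH}.
Conversely, let $\iota(f,e/p^n)\ge0$. Admissibility applied to
$p^m\epsilon_i$ for large $m$ gives $2e_i<|e|$, so $f$ is not constant.
Write $f=g(x^{p^{m-n}})$ with $g$ separable, and let $w=o(g)$, computed on
$(\mu^{p^m},Q_\lambda)$. Then
\[
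0<|w-e/p^m|\le|w|-2\deg g\le2.
\]
Admissibility excludes $|w|-2\deg g=1$, so $g$ is a cover of type $w$.
Finally, if $|w_i-e_i/p^m|\ge1$, then one of the odd vectors
$w\pm\epsilon_i$ is within distance $1$ of $e/p^m$, which is excluded.
\end{proof}

\section{Elementary transformations}\label{sec:elem}

Fix an even $b\in\ZZ^4_{\ge0}$ and $\sigma\in\{\pm1\}^4$ with
$b+\sigma\ge0$. Products of vectors are taken entry by entry. We consider
the unit cube $b+\sigma[0,1]^4$, with center $c=b+\sigma/2$.

Let $n=|b|/2$, and let $V\subset W_n$ be the space of solutions of
\eqref{eq:lin} for $b$. Choose linear forms $\ell_i'$ independent of
$\ell_i$, and define linear forms $\alpha_i$ on $W_n$ as follows. If
$\sigma_i=1$, then $\alpha_i(s)$ is the Taylor coefficient of order $b_i$
of $\ell_i(s)$ at $P_i$. If $\sigma_i=-1$, it is the value of $\ell_i'(s)$
at $P_i$.

Suppose that $\tau_b(\mu,Q)\ne0$. The subsheaf $E\subset\cO^2$ defined by
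\eqref{eq:lin} has degree $-2n$ and $H^0(E(n-1))=0$, so
$E\simeq\cO(-n)^2$. Hence $\dim V=2$, and a basis of $V$ forms the columns
of a matrix $M(x)$ whose determinant has divisor $\sum b_iP_i$. In a local
parameter $z$ at $P_i$ we have
\[
\ell_iM=z^{b_i}u,\qquad \ell_i'M=u',
\]
where $u,u'$ are the rows of a matrix invertible at $P_i$. The restriction
$\alpha_i|_V$ is $u(P_i)$ or $u'(P_i)$, so it is nonzero. Let
$Q_i'\in\PP^1$ be its kernel. We call $Q'$ the {\em transform} of
$(\mu,Q)$. It is defined up to $\PGL_2(K)$.

\begin{lem}\label{lem:transform}
\begin{itemize}
\item[(a)] Suppose that $\tau_b(\mu,Q)\ne0$. Let $q\ge1$ be a power of $p$,
and let $\nu^q=\mu$. For all maps $f$ and all $t\in[0,q]^4$,
\[
\iota_{\nu,Q}(M(x^q)f,\,qb+\sigma t)=\iota_{\nu,Q'}(f,t).
\]
\item[(b)] Suppose that $M'\in\PGL_2(K(x))$ and $Q''$ satisfy
$\iota_{\mu,Q}(M'f,b+\sigma t)=\iota_{\mu,Q''}(f,t)$ for all $f$ and all
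$t\in[0,1]^4$. Then $\tau_b(\mu,Q)\ne0$, and $Q''$ is the transform of
$(\mu,Q)$.
\end{itemize}
\end{lem}

\begin{proof}
If $s\in W_r$ represents $f$, then $\iota(f,a)=|a|-2r+2\sum_Pm_P$. Here
\[
m_{P_i}=\min(\ord_{P_i}\ell_i(s)-a_i,\ \ord_{P_i}\ell_i'(s)),
\]
and $m_P=\min(\ord_Ps_0,\ord_Ps_1)$ at other points. Indeed, the formula is
clear for coprime $s_0,s_1$, and common factors do not change it.

Take $s$ coprime, and apply the formula to $M(x^q)s\in W_{r+qn}$ and
$a=qb+\sigma t$. Only the four marked points contribute. At the $i$th one,
$u(x^q)$ and $u'(x^q)$ are constant to order $q\ge t_i$. So $m_{P_i}$ is
$\min(o_i,t_i)-t_i$ if $\sigma_i=1$ and $\min(o_i,t_i)$ if $\sigma_i=-1$,
where $o_i=o_i(f)$ is computed on $(\nu,Q')$. Summing gives (a).

In (b), the case $t=0$ gives $\iota(M'f,b)=-2\deg f\le0$, so $\tau_b\ne0$.
By (a), $M^{-1}M'$ then preserves degrees. It sends constants to constants,
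and so lies in $\PGL_2(K)$. It sends $Q_i''$ to $Q_i'$, because the $i$th
point of a configuration is the only constant $f$ with
$\iota(f,\epsilon_i)=1$.
\end{proof}

The eight even vertices of the cube form four opposite pairs. The vertices
$b+\sigma_j\epsilon_j+\sigma_4\epsilon_4$ and
$b+\sigma_k\epsilon_k+\sigma_l\epsilon_l$ form {\em class $j$}, and
$b,b+\sigma$ form {\em class $4$}.

Let $D_{ii'}$ be the determinant on $W_n$ of the conditions \eqref{eq:lin}
for $b$, followed by $\alpha_i,\alpha_{i'}$. Locally on the space of
configurations,
\begin{equation}\label{eq:D}
D_{ii'}=(\text{unit})\cdot\tau_{b+\sigma_i\epsilon_i+\sigma_{i'}\epsilon_{i'}}.
\end{equation}
This is the definition if $\sigma_i=\sigma_{i'}=1$. If $\sigma_i=-1$, then
$\alpha_i$ and the first condition at $P_i$ map $W_n$ onto $K^2$. The kernel
is $W_{n-1}$ times the linear form vanishing at $P_i$. On this copy of
$W_{n-1}$, the remaining conditions are those for $b-\epsilon_i$ together
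with $\alpha_{i'}$, up to an invertible triangular matrix. Treating $i'$ in
the same way proves \eqref{eq:D}.

Write $[ii']=\det(\ell_i,\ell_{i'})$. The cross-ratio
$\CR Q=[41][23]/([43][21])\in\PP^1$ is defined when no three $Q_i$
coincide, and $\CR Q_\lambda=\lambda$. The $D_{ii'}$ satisfy the same
Pl\"ucker relation as the brackets. Let $\Omega$ be the open set of
configurations where the three products $D_{j4}D_{kl}$ are not all zero. We
obtain a $\PGL_2$-invariant morphism
\[
Y=\frac{D_{41}D_{23}}{D_{43}D_{21}}:\Omega\to\PP^1.
\]
By \eqref{eq:D}, the scheme $Y^{-1}(P_j)$ is cut out by $\tau_a\tau_{a'}$,
where $a,a'$ are the vertices of class $j$.

\begin{lem}\label{lem:Y}
\begin{itemize}
\item[(a)] A configuration with $\tau_b\ne0$ lies in $\Omega$ if and only
if no three $Q_i'$ coincide, and then $Y=\CR Q'$.
\item[(b)] Let $a$ be a point of the cube with $|a-b|\le2$. An $a$-stable
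configuration has $\tau_b\ne0$ and lies in $\Omega$.
\item[(c)] A $c$-semistable configuration lies in $\Omega$.
\item[(d)] If $a$ is a vertex of class $i\le4$ and $\tau_a$ vanishes at a
point of $\Omega$, then $Y=P_i$ there.
\end{itemize}
\end{lem}

\begin{proof}
If $\dim V=2$, the $D_{ii'}$ are a common nonzero multiple of the
$\det(\alpha_i|_V,\alpha_{i'}|_V)$. This gives (a).

In (b) we have $\iota(f,b)<2$ for all $f$, so $\tau_b\ne0$. By Lemma
\ref{lem:transform}, $(\mu,Q')$ is $t$-stable for $t=\sigma(a-b)$. If, say,
$Q_1'=Q_2'=Q_3'$, then $\iota(Q_1',t)+\iota(Q_4',t)\ge0$, a contradiction.

Outside $\Omega$ there are vertices $a,a'$ of different classes and maps
with $\iota(f,a)\ge2$ and $\iota(g,a')\ge2$. As $|a-a'|=2$, we get $f=g$
from \eqref{eq:two} at the midpoint. On the cube,
$\iota(f,\cdot)=\iota(f,c)+2-|\cdot-w|$ for a vertex $w$. One of $a,a'$
differs from $w$, so $\iota(f,c)>0$. This proves (c).

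Only class $4$ remains in (d). Suppose that $\tau_b=0$, and let
$s\in W_{n-1}$ be a nonzero solution. We have $\dim V=2$ on $\Omega$, so
$V$ consists of the products of $s$ with linear forms. Each $\alpha_i|_V$ is
then a multiple of evaluation at $P_i$, and $Y=\CR P=\mu$. Suppose instead
that $\tau_b\ne0=\tau_{b+\sigma}$. Then $\iota_{\mu,Q'}(f,\one)\ge2$ for
some $f$. As no three $Q_i'$ coincide, $f$ has degree $1$ and sends each
$P_i$ to $Q_i'$. Again $Y=\mu$.
\end{proof}

\section{Equations in small degree}\label{sec:eq}

Let $a\in[0,p]^4$ be even, with $|a|\le2p+2$ and $\delta(a)\ge0$. We first
note that $\tau_a$ is not identically zero. Let $\mu,\lambda$ be
algebraically independent, and suppose that $\iota(f,a)\ge2$ on
$(\mu,Q_\lambda)$. The map $f$ is not separable by Lemma \ref{lem:simple},
and not constant since $N(a)\ge0$. So $\deg f=p$, $|a|=2p+2$ and
$o_i(f)\ge a_i\ge N(a)\ge1$. This forces $\lambda=\mu^p$, a contradiction.

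The $\SL_2$-invariants of linear forms are generated by brackets in every
characteristic \cite{DP}. In a bracket monomial of multidegree $a$, the
exponents of $[j4]$ and $[kl]$ differ by $Z_j(a)$. Hence $\tau_a$ is the
product of
\[
\Pi_a=\prod_j[j4]^{\max(Z_j(a),0)}[kl]^{\max(-Z_j(a),0)}
\]
and a form of degree $N(a)$ in the homogeneous coordinates of
$\lambda=\CR Q$. We remove all factors $\mu$ and $\mu-1$ from this form and
homogenize in $\mu$. The result is a bihomogeneous form $H_a(\mu,\lambda)$
over $\FF_p$ which does not vanish identically on any line $\mu=P_j$.

Extend the valuation $\ord_{P_j}$ of $K(\mu)$ to a valuation $v$ of its
algebraic closure. The {\em depth at $P_j$} of a point
$\rho\in\PP^1(\overline{K(\mu)})$ is $v(z_j(\rho))$. Thus $P_j$ has depth
$+\infty$, the points $P_k,P_l$ have depth $\le0$, and $\mu^p$ has depth
$p$.

For real $a$, call $Q$ {\em adapted to $a$} if at most one pair of its
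points coincides, and such a pair $Q_i=Q_{i'}$ satisfies
$a_i+a_{i'}\le|a|/2$. Locally on $\PP^1$, the cross-ratio has sections
consisting of adapted quadruples: fix three points and move one member of
the relevant pair. If $|a|\le2p$, $N(a)\ge0$ and $Q$ is adapted, then
\begin{equation}\label{eq:insep}
\iota(f,a)\le0\quad\text{for all maps $f$ which are not separable.}
\end{equation}
This is clear for constant $f$, and otherwise $\iota(f,a)\le|a|-2p$.

\begin{prop}\label{prop:H}
Let $a\in[0,p]^4$ be even, with $|a|\le2p+2$ and $\delta(a)\ge0$.
\begin{itemize}
\item[(a)] The roots of $H_a(\mu,\cdot)$ over $\overline{K(\mu)}$ consist
of one root of each depth $A_j+1,A_j+3,\dots,C_j-1$ at $P_j$, together with
$\mu^p$ if $|a|=2p+2$.
\item[(b)] If $|a|\le2p$, then $\partial H_a/\partial\mu\ne0$ at every zero
of $H_a$ in $U\times\PP^1$, and $H_a$ has degree $h(a)$ in $\mu$.
\end{itemize}
\end{prop}

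\begin{proof}
Lemma \ref{lem:branch} gives $\delta(a)/2$ roots, of the stated depths, all
less than $p$. If $|a|=2p+2$, then $\iota(x^p,a)=2$ on $(\mu,Q_{\mu^p})$, so
$\mu^p$ is a root. By \eqref{eq:delta} we have found all $N(a)$ roots.

For (b), represent $\lambda$ by an adapted $Q$, so that $\Pi_a(Q)\ne0$. By
\eqref{eq:insep}, each zero of $H_a$ comes from a cover, and Lemma
\ref{lem:simple} gives the first claim. For generic $\lambda$, the zeros of
$H_a(\cdot,\lambda)$ therefore correspond to the covers of type $a$. There
are $h(a)$ of them by Theorem \ref{thm:LO}(b) if $N(a)>0$, and none if
$N(a)=0$.
\end{proof}

For a map $y$ from the $\mu$-line to $\PP^1$, put $\beta_j(y)=1$ if
$y(P_j)=P_j$ and $\beta_j(y)=0$ otherwise. Let $\kappa_j(a,y)$ be $A_j(a)$
if $\beta_j(y)=0$, and $B_j(a)$ otherwise. For $a\in[0,p]^4$ define
\begin{align*}
\eta(y)&=2\deg y+1-\sum_j\beta_j(y),\\
R(a,y)&=\delta(a)\Bigl(\delta(a)+\sum_j\kappa_j(a,y)+p(\eta(y)-1)\Bigr).
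\end{align*}
If $|a|\le2p$, then $\delta=2N$, and \eqref{eq:h} gives
\begin{equation}\label{eq:R}
R(a,y)=4h(a)+2p\delta\deg y-\delta\sum_j\beta_j(y)(A_j+C_j).
\end{equation}

\begin{cor}\label{cor:count}
In the situation of Proposition \ref{prop:H}(b), the form
$H_a(\mu,y(\mu^p))$ is nonzero for every $y$. It has exactly $R(a,y)/4$
zeros in $U$, and they are simple.
\end{cor}

\begin{proof}
The point $y(\mu^p)$ has depth $\le0$ at $P_j$ if $\beta_j(y)=0$, and depth
$\ge p$ otherwise. The roots of $H_a$ have depths strictly between $0$ and
$p$, so the form is nonzero. By Gauss's lemma, its order at $P_j$ is $0$ in
the first case. In the second case it is the sum $N(A_j+C_j)/2$ of these
depths. The form has degree $h(a)+pN\deg y$, so \eqref{eq:R} gives the
count. The zeros are simple by Proposition \ref{prop:H}(b), since $y(\mu^p)$
has derivative zero.
\end{proof}

\section{The transition maps}\label{sec:trans}

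The following proposition is the source of the recursion \eqref{eq:rec}.

\begin{prop}\label{prop:phi}
Let $b,\sigma,c$ be as in Section \ref{sec:elem}. Assume that the entries of
$b$ all have the same parity, and that $c\in(0,p)^4$, $|c|\le2p$ and
$\delta(c)\ge0$.
\begin{itemize}
\item[(a)] There is a morphism $\phi:U\times\PP^1\to\PP^1$ over $\FF_p$ such
that $Y(\mu,Q)=\phi(\mu,\CR Q)$ whenever both sides are defined. For every
$\mu\in U$, the map $\phi(\mu,\cdot)$ has degree $\delta(c)$.
\item[(b)] For any map $y$, the map $y'(\mu)=\phi(\mu,y(\mu^p))$ satisfies
\[
\eta(y')=R(c,y),\qquad
\beta_j(y')\equiv\kappa_j(c,y)+p\beta_j(y)\pmod2.
\]
\end{itemize}
\end{prop}

\begin{proof}
In this proof $A_j,C_j,\delta$ without argument are evaluated at $c$. Write
$\beta_j=\beta_j(y)$ and $\beta_j'=\beta_j(y')$. Put $t_j=A_j$ if
$\beta_j=0$, and $t_j=C_j$ otherwise. The congruence in (b) says that
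$\beta_j'\equiv t_j$. The assumption on $b$ implies, for a vertex $a$ of
class $i$, that
\begin{equation}\label{eq:parity}
a_j+a_4\text{ is even}\iff i\in\{j,4\}.
\end{equation}

{\em Step 1: construction of $\phi$.} Let $Q$ be adapted to $c$. Every
integral vector has distance at least $2$ from $c$, so $(\mu,Q)$ is
$c$-semistable by \eqref{eq:RH} and \eqref{eq:insep}. It therefore lies in
$\Omega$. Composing $Y$ with adapted local sections of the cross-ratio
defines $\phi$. The identity $Y=\phi(\mu,\CR Q)$ holds for distinct $Q_i$,
and hence wherever both sides are defined.

Suppose that $\delta=0$. Then $2c_i=|c|$ for some $i$. The vertex
$a=c+\epsilon_i-\frac12\one$ is even and $\iota(Q_i,a)\ge2$, so $\tau_a$
vanishes identically. If $a$ has class $i'$, then $\phi=P_{i'}$ by Lemma
\ref{lem:Y}(d). So $y'$ is $0$, $1$, $\infty$ or the identity, and
$\eta(y')=0$. Moreover
$t_j=\min(c_j+c_4,c_k+c_l)\equiv a_j+a_4+1$, and \eqref{eq:parity} gives
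$\beta_j'\equiv t_j$. This proves the proposition when $\delta=0$.

From now on let $\delta>0$. Each even vertex $a$ has Euclidean distance $1$
from $c$, so $\delta(a)\ge\delta-2$ by \eqref{eq:delta}. As $\delta(a)$ is
even, it is nonnegative. Also $|a|\le2p+2$, so Proposition \ref{prop:H}
applies to $a$. For the vertices $a,a'$ of class $i$ put
\[
r_j=\tfrac12\bigl(|Z_j(a)|+|Z_j(a')|\bigr)-|Z_j(c)|\quad(0\le j\le3),\qquad
G_i=H_aH_{a'}\prod_{j=1}^3(\lambda-P_j)^{r_j}.
\]
Here $\lambda-P_j$ denotes the linear form vanishing at $P_j$. We have
$r_j=1$ if $Z_j(c)=0$ and $Z_j(a)=\pm1$, and $r_j=0$ otherwise. For each
$j$, the first case occurs for at most one class. Also $r_0=1$ if and only
if $|a|$ or $|a'|$ equals $2p+2$.

By construction $\tau_a\tau_{a'}=\Pi_{2c}G_i$ up to a unit, and $\Pi_{2c}$
does not vanish on quadruples adapted to $c$. Hence $G_j$ cuts out
$\phi^{-1}(P_j)$ in $U\times\PP^1$, and $\phi=\mu$ where $G_4=0$. Each $G_i$
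has degree $2N(c)=\delta$ in $\lambda$. The degree of $\phi(\mu,\cdot)$ is
independent of $\mu$, since $\phi$ is a morphism. This proves (a).

Write $\phi=F_1/F_3$ with coprime bihomogeneous forms, and put
$F_2=F_1-F_3$. Then $F_j=u_jG_j$, where $u_j$ is a form in $\mu$ with no
zeros in $U$.

{\em Step 2: the roots of $G_i$.} In Steps 2 and 3 we work at $P_1=0$, and
write $A=A_1$, $C=C_1$. The other $P_j$ are treated in the same way, using
the coordinate $z_j$ on all three lines. Define the {\em level} of a point
to be the element of $[A,C]$ nearest to its depth. We claim:
\begin{itemize}
\item[$(*)$] The roots of $G_1,G_4$ have odd level, and those of $G_2,G_3$
have even level. Each integer of the appropriate parity occurs twice if it
lies in $(A,C)$, and once if it equals $A$ or $C$.
\end{itemize}
Call the roots $P_j$ and $\mu^p$, when present, {\em exceptional}. They are
counted by $r_j$ and $r_0$. The numbers $A_1(a),C_1(a)$ have the parity of
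$a_1+a_4$, and differ from $A,C$ by at most $1$. By Proposition
\ref{prop:H}(a) and \eqref{eq:parity}, the other roots thus have depths of
the stated parity in $[\max(A,1),\min(C,p-1)]$. Each such integer in $(A,C)$
occurs once for $a$ and once for $a'$.

The number of exceptional roots of level $A$ is
$r_2+r_3=\frac12(A_1(a)+A_1(a'))-A$. If $A$ does not have the stated parity,
then $A_1(a)=A_1(a')=A$, and no root has level $A$. Otherwise
$A_1(a)=A\pm1$, and $H_a$ has a root of depth $A$ exactly when the sign is
negative. So each of $a,a'$ contributes $\frac12$ to the total number of
roots of level $A$. The argument at $C$ is the same, with
$r_0+r_1=C-\frac12(C_1(a)+C_1(a'))$. This proves $(*)$.

{\em Step 3: local behavior.} For a form
$G=\sum g_m\Lambda_0^{\delta-m}\Lambda_1^m$, where
$\lambda=\Lambda_1/\Lambda_0$, let $v_t(G)=\min_m(v(g_m)+mt)$ be its Gauss
valuation. As a function of $t$, its right slope is the number of roots of
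depth $>t$. For an integer $t$, call two points {\em $t$-close} if their
quotients by $\mu^t$ have the same reduction in $\PP^1(K)$. Gauss's lemma
gives
\begin{equation}\label{eq:gauss}
v(G(\rho_0,\rho_1))\ge v_t(G)+\delta\min(v(\rho_0),v(\rho_1)-t),
\end{equation}
with equality unless $\rho=\rho_1/\rho_0$ is $t$-close to a root of $G$. If
$\rho$ has level $t$, so does every point $t$-close to it.

By $(*)$, the function $v_t(\phi-1)=v_t(F_2/F_3)$ is constant on $[A,C]$,
while $v_t(\phi)$ has slope $(-1)^m$ on each $[m,m+1]\subset[A,C]$. So
$v_t(\phi)$ equals some $\gamma$ at even $t$, and $\gamma+1$ at odd $t$. If
$\gamma<0$, then $v_t(\phi-1)=v_t(\phi)$ near an even $t$, which
contradicts constancy. So $\gamma\ge0$, and evaluation at an odd $t$ shows
that $v_t(\phi-1)=0$ on $[A,C]$.

By $(*)$ and \eqref{eq:gauss}, a point $\rho$ of odd level has
$v(\phi(\rho))\ge\gamma+1$, and one of even level has
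$v(\phi(\rho))\le\gamma$. A root of $G_4$ has odd level and
$\phi(\rho)=\mu$. Hence $\gamma=0$. Now let $\rho=y(\mu^p)$, which has level
$t=t_1$. We obtain $\beta_1'\equiv t_1$, as required, and
\begin{equation}\label{eq:norm}
v_t(F_1)-\beta_1'=v_t(F_2)=v_t(F_3).
\end{equation}

Next, $\rho$ is not $t$-close to both a root of $G_2$ and a root of $G_3$.
Indeed, $\rho$ has depth $\le0$ or $\ge p$, so such roots would be
exceptional. Each exceptional root belongs to at most one class. If
$\beta_1=0$, the two roots would be $1$ and $\infty$, so that
$Z_2(c)=Z_3(c)=0$ and $t=0$. If $\beta_1=1$, they would be $0$ and $\mu^p$,
so that $Z_0(c)=Z_1(c)=0$ and $t=p$. In neither case are the two roots
$t$-close to each other. Represent $\rho$ by coprime forms in $\mu$. Then
\eqref{eq:gauss} and \eqref{eq:norm} give
\begin{equation}\label{eq:common}
\min_{i\le3}v(F_i(\rho_0,\rho_1))=v_t(F_2)-(1-\beta_1)\delta A_1.
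\end{equation}

{\em Step 4: the degree of $y'$.} Choose a class $i\le3$ with $r_0=0$, and
let $a,a'$ be its vertices. Let $w_j$ be $v_{t_j}(G_i)$, computed at $P_j$.
The forms $F_1(\rho_0,\rho_1)$ and $F_3(\rho_0,\rho_1)$ have degree
$\deg u_i+h(a)+h(a')+p\delta\deg y$. They have no common zero in $U$. By
\eqref{eq:norm} and \eqref{eq:common} at the three points $P_j$,
\begin{equation}\label{eq:deg}
\deg y'=h(a)+h(a')+p\delta\deg y+\beta_i'
-\sum_j\bigl(w_j-(1-\beta_j)\delta A_j\bigr).
\end{equation}

Let $\theta_j\in\{0,1\}$ be the parity of $t_j+a_j+a_4$. By
\eqref{eq:parity}, $\theta_i=\beta_i'$ and $\theta_j=1-\beta_j'$ for
$j\ne i$. Summing $\min(m,t_j)$ over the depths $m$ in Proposition
\ref{prop:H}(a), we find
\[
4v_{t_j}(H_a)=2t_jC_j(a)-t_j^2-A_j(a)^2+\theta_j,
\]
and likewise for $a'$. The linear factors of $G_i$ contribute $r_jt_j$ to
$w_j$, and $r_j=C_j-\frac12(C_j(a)+C_j(a'))$. Hence
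\[
2w_j=2t_jC_j-t_j^2+\theta_j-\tfrac12\bigl(A_j(a)^2+A_j(a')^2\bigr).
\]
Since $a-c=c-a'$ has Euclidean length $1$, \eqref{eq:h} gives
\[
2h(a)+2h(a')+\tfrac12\sum_j\bigl(A_j(a)^2+A_j(a')^2\bigr)
=4h(c)+\sum_jA_j^2+1.
\]
Substitute these two identities in \eqref{eq:deg}, and use
$\sum_j\theta_j=2+2\beta_i'-\sum_j\beta_j'$. The result is
\[
\eta(y')=4h(c)+2p\delta\deg y
+\sum_j\bigl(A_j^2-2t_jC_j+t_j^2+2(1-\beta_j)\delta A_j\bigr).
\]
The $j$th summand is $0$ if $\beta_j=0$, and $-\delta(A_j+C_j)$ if
$\beta_j=1$. By \eqref{eq:R}, $\eta(y')=R(c,y)$.
\end{proof}

\begin{cor}\label{cor:novert}
Let $a\in[0,p]^4$ be even, with $|a|\le2p$ and $\delta(a)>0$. Then
$H_a(\mu,\cdot)$ is nonzero for every $\mu\in U$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:phi} to the cube with center
$c=a-\frac12\one$, taking for $b$ its vertex with even entries. We have
$\delta(c)=\delta(a)-1>0$. If $H_a(\mu,\cdot)$ were zero, then
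$\phi(\mu,\cdot)$ would be constant by Lemma \ref{lem:Y}(d).
\end{proof}

\section{The Hurwitz curve}\label{sec:curve}

Let $e$ be a $p$-admissible type. For $n\ge1$, the point $e/p^n$ is interior
to the unit cube with center $c_n$. This cube has one vertex with all
entries even and one with all entries odd. They are opposite, so one of
them, say $b_n$, satisfies $|e/p^n-b_n|\le2$. Put $\sigma_n=2(c_n-b_n)$, and
let $Y_n:\Omega_n\to\PP^1$ be the morphism attached to $(b_n,\sigma_n)$ in
Section \ref{sec:elem}. For $n\ge0$ put
\[
\bar c_n=\sigma_{n+1}(c_n-pb_{n+1})\in(0,p)^4,\qquad \bar e=\bar c_0.
\]
Then $\bar c_n$ is $x_n$ or $p\one-x_n$. So $A_j,B_j,\delta$ take the same
values at $\bar c_n$ and $x_n$.

\begin{lem}\label{lem:digits}
For all $n\ge0$ we have $|\bar c_n|\le2p$ and $\delta_n\ge0$. Moreover
$\delta_0>0$. If $\delta_n=0$, there is an odd $b$ with $|c_n-pb|=p$.
\end{lem}

\begin{proof}
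Let $n\ge1$, $a=e/p^n$ and $z\in\ZZ^4$, and let $r\equiv|z|\pmod2$ be an
integer. We claim that $|a-z|\le r$ implies $|c_n-z|\le r$. Let $w$ be the
vertex of the cube nearest to $z$. Then $|a-z|=|w-z|+|a-w|$ and
$|c_n-z|=|w-z|+2$. If the claim failed, we would have $|w-z|=r-1$ and
$|a-w|\le1$. Then $w$ is odd, contrary to admissibility. Using the farthest
vertex, one sees in the same way that $|a-z|\ge r$ implies $|c_n-z|\ge r$.
For $n=0$ both implications are trivial.

With $z=pb_{n+1}$ and $r=2p$ we get $|\bar c_n|\le2p$. Now take the odd
vector $b=b_{n+1}+\sigma_{n+1}\epsilon_i$, with $z=pb$ and $r=p$. We get
\[
p\le|c_n-pb|=p+|\bar c_n|-2\bar c_{n,i},
\]
with strict inequality for $n=0$. Since $\delta_n=2N(\bar c_n)$, the lemma
follows.
\end{proof}

For $n\ge1$, Proposition \ref{prop:phi} thus applies to
$\bar b_n=\sigma_{n+1}(b_n-pb_{n+1})$ and
$\bar\sigma_n=\sigma_n\sigma_{n+1}$, whose cube has center $\bar c_n$. Let
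$\phi_n$ be the resulting morphism. Fix $L$ with $p^L\ge|e|$, so that
$b_n=0$ for $n\ge L$. Define morphisms $y_n:U\times U\to\PP^1$ by
$y_n(\mu,\lambda)=\lambda$ for $n\ge L$, and
\[
y_n(\mu,\lambda)=\phi_n(\mu,y_{n+1}(\mu^p,\lambda))\qquad(1\le n<L).
\]
We define $\tH_e\subset U\times U$ by the equation
\begin{equation}\label{eq:curve}
H_{\bar e}(\mu,y_1(\mu^p,\lambda))=0.
\end{equation}

\begin{lem}\label{lem:comp}
If $\lambda\in U$ and $(\mu,Q_\lambda)\in\Omega_n$, then
$Y_n(\mu,Q_\lambda)=y_n(\mu,\lambda)$.
\end{lem}

\begin{proof}
It suffices to take $\mu,\lambda$ algebraically independent. We use
descending induction. For $n\ge L$ the transform is $Q_\lambda$ itself.

Let $n<L$. By Lemmas \ref{lem:simple} and \ref{lem:stable}(b),
$(\mu^p,Q_\lambda)$ is $e/p^{n+1}$-stable and $(\mu,Q_\lambda)$ is
$e/p^n$-stable. By Lemma \ref{lem:Y}, they have transforms $Q'$ for
$(b_{n+1},\sigma_{n+1})$ and $Q''$ for $(b_n,\sigma_n)$, neither with three
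equal points. Let $M_{n+1}$ and $M_n$ be the corresponding matrices, and put
$M'=M_{n+1}(x^p)^{-1}M_n(x)$. Lemma \ref{lem:transform}(a), with $q=p$ and
with $q=1$, gives
\[
\iota_{\mu,Q'}(M'f,\bar b_n+\bar\sigma_nt)
=\iota_{\mu,Q_\lambda}(M_nf,b_n+\sigma_nt)=\iota_{\mu,Q''}(f,t)
\]
for $t\in[0,1]^4$. By Lemma \ref{lem:transform}(b), $Q''$ is the transform
of $(\mu,Q')$ for $(\bar b_n,\bar\sigma_n)$. Hence
$\CR Q''=\phi_n(\mu,\CR Q')$, and $\CR Q'=y_{n+1}(\mu^p,\lambda)$ by
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}(a)]
Fix any $\lambda\in U$. The constant map $\lambda$ has $\eta=1$ and
$\beta_j=0$. By Proposition \ref{prop:phi}(b), the map $y_n(\cdot,\lambda)$
has invariants $\eta_n$ and $\beta_{n,j}$. By Corollary \ref{cor:count},
equation \eqref{eq:curve} has exactly $\eta_0/4$ solutions $\mu\in U$, all
simple. So $\tH_e\to U$ is \'etale and separated, with geometric fibers of
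constant cardinality. It is therefore finite.

By Lemma \ref{lem:stable}, it remains to show that $\cH_e$ and $\tH_e$ agree
on the locus where $(\mu^p,Q_\lambda)$ is $e/p$-stable. There, every map
with $\iota_{\mu,Q_\lambda}(f,e)\ge0$ is separable. So
$(\mu,\lambda)\in\cH_e$ if and only if $\tau_e(\mu,Q_\lambda)=0$. Let $Q'$ be
the transform of $(\mu^p,Q_\lambda)$ for $(b_1,\sigma_1)$. By Lemma
\ref{lem:transform}(a), the condition is equivalent to
$\tau_{\bar e}(\mu,Q')=0$. The same lemma shows that constants have
$\iota_{\mu,Q'}(f,\bar e)<0$, so $\Pi_{\bar e}(Q')\ne0$. Finally
$\CR Q'=y_1(\mu^p,\lambda)$ by Lemma \ref{lem:comp}. So the condition is
\eqref{eq:curve}.
\end{proof}

We record two properties of the removed points.

\begin{lem}\label{lem:removed}
Suppose that $(\mu^{p^m},\lambda)\in\cH_w$, where $m\ge1$ and
$|w-e/p^m|\le2$.
\begin{itemize}
\item[(a)] We have $y_m(\mu^{p^m},\lambda)=0,1,\infty$ or $\mu^{p^m}$,
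according as the vertex $w$ has class $1,2,3$ or $4$.
\item[(b)] If $\delta_n\ne0$ for all $n>m$, and $\lambda$ is transcendental
over $\FF_p$, then so is $\mu$.
\end{itemize}
\end{lem}

\begin{proof}
The cover $g$ of type $w$ has $\iota(g,c_m)=0$. By \eqref{eq:two},
$(\mu^{p^m},Q_\lambda)$ is $c_m$-semistable. Now (a) follows from Lemma
\ref{lem:Y}(c),(d) and Lemma \ref{lem:comp}.

The type $w$ is $p$-admissible by Lemma \ref{lem:stable}(a). Since
$p\nmid w_i$ and $|w_i-e_i/p^m|<1$, we have
$\lfloor w_i/p^n\rfloor=\lfloor e_i/p^{m+n}\rfloor$ for $n\ge1$. So the maps
$\phi_n$ attached to $w$ have the positive degrees $\delta_{m+n}$ on every
fiber. By Corollary \ref{cor:novert}, $\tH_w$ contains no line
$\{\mu_0\}\times U$. As it is defined over $\FF_p$, this gives (b).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first explain how the Toeplitz determinants arise.

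\begin{lem}\label{lem:toep}
Let $q>1$ be a power of $p$, and let $t\in(0,q)^4$ be even with
$|t|=2r+2<2q$. Then $\tau_t(\mu,Q_{\mu^q})$ and $T_{q,t}(\mu)$ differ by a
unit on $U$. If $t$ is a type, then $(\mu,\mu^q)\in\cH_t$ if and only if
$\mu\in U$ is a simple root of $T_{q,t}$.
\end{lem}

\begin{proof}
Let $S$ be the module of forms of degree $q+r$ over the coordinate ring of
$U$. The map $s\mapsto s_1-x^qs_0$ identifies $W_r$ with the forms in $S$ in
which $x^{r+1},\dots,x^{q-1}$ do not occur. Since $Q_i=P_i^q$ and $t_i<q$,
the conditions \eqref{eq:lin} become the conditions that this form vanishes
on $\sum t_iP_i$. Let $\Gamma$ be the form with that divisor, and let
$S'\subset S$ consist of its multiples. The cokernel of the matrix of
\eqref{eq:lin} is then $S/(W_r+S')$. This is also the cokernel of
$S'\to S/W_r$, whose matrix is $(\gamma_{r+1+i-i'})$. So the two determinants
generate the same Fitting ideal. The last assertion follows from Lemma
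\ref{lem:simple}, since $\mu^q$ has derivative zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Lemma \ref{lem:stable}(a). Let $e$ be $p$-admissible
and $\lambda$ transcendental over $\FF_p$, so that $h_p(e)$ is the number of
$\mu$ with $(\mu,\lambda)\in\cH_e$. Theorem \ref{thm:curve}(a) gives
$h_p(e)\le\eta_0/4$.

Suppose that $\delta_n\ne0$ for all $n\ge2$. This holds if all $e_i<p^2$,
since then $\delta_n=1$ for $n\ge2$. Assume that
$(\mu,\lambda)\in\tH_e\smallsetminus\cH_e$. By Lemma \ref{lem:removed},
$\mu$ is transcendental and
$y_m(\mu^{p^m},\lambda)\in\{0,1,\infty,\mu^{p^m}\}$ for some $m\ge1$.
Applying $\phi_{m-1},\dots,\phi_1$, we find a map $y$ defined over $\FF_p$
with $y_1(\mu^p,\lambda)=y(\mu^p)$. So $\mu$ is a zero of
$H_{\bar e}(\mu,y(\mu^p))$. By Corollary \ref{cor:count} this is a nonzero
form over $\FF_p$, a contradiction. This proves (a).

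In (b), the vector $b$ exists by Lemma \ref{lem:digits}, and $b\ge0$. We have
$|w-pb|=p+2$, so $w$ is even. By admissibility,
\[
|t|/q=|e/q-w|=p+2-|e/q-pb|<2.
\]
Hence $t$ is a type to which Lemma \ref{lem:toep} applies. Let $w+\sigma$ be
the vertex opposite to $w$, so that $e=qw+\sigma t$. This vertex has distance
$p-2$ from $pb$. By \eqref{eq:odd} and \eqref{eq:frob}, every configuration
has a map with $\iota(f,pb)\ge p$. So $\tau_{w+\sigma}$ vanishes identically.

Suppose that $(\mu^q,Q_\lambda)$ is $e/q$-stable. By Lemma \ref{lem:Y}, its
transform for $(w,\sigma)$ exists and equals $Q_{\mu^q}$. The matrix
$M(x^q)$ preserves separability, so Lemmas \ref{lem:transform}(a) and
\ref{lem:toep} give
\begin{equation}\label{eq:equiv}
(\mu,\lambda)\in\cH_e\iff(\mu,\mu^q)\in\cH_t\iff
\text{$\mu$ is a simple root of $T_{q,t}$}.
\end{equation}
Suppose that $(\mu^q,Q_\lambda)$ is not $e/q$-stable. Then the first
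condition fails by Lemma \ref{lem:stable}(a). By the maximality of $n$ and
Lemmas \ref{lem:stable}(b) and \ref{lem:removed}(b), $\mu$ is transcendental,
so the last condition fails too. Thus \eqref{eq:equiv} holds for all
$\mu\in U$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
Put $q=p^2$ and $u=\frac{p-1}2\one$. Let $s=\one$ in case (a), and
$s=(p-2,2,p-3,1)$ in case (b). With $t=pu+s$ we have
\[
e=(q-t_1,\,q-t_2,\,q+t_3,\,q-t_4).
\]
Let $a\in\RR^4$, and suppose that for some even $w$ the vector
$\xi=(|a_i-w_i|)_i$ satisfies $0<2\xi_i<|\xi|\le2$. Then $a$ has distance
$>1$ from every odd vector, as one checks on the odd vertices of its cube.
This applies to $e/p$ with $\xi=s/p$, to $e/q$ with $\xi=t/q$, and to
$e/p^n$ with $w=0$ for $n\ge3$. So $e$ is $p$-admissible.

We have $c_2=(\frac12,\frac12,\frac32,\frac12)$, so $\delta_2=0$, while
$\delta_n=1$ for $n\ge3$. In Theorem \ref{thm:main}(b) we may take
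$b=\epsilon_3$ and $w=\one$, which gives our vector $t$. By \eqref{eq:equiv},
$h_p(e)$ counts the $\mu$ with $(\mu,\mu^q)\in\cH_t$.

The polynomial $T_{p,u}$ is the coefficient of $x^{p-1}$ in
$(x(x-1)(x-\mu))^{(p-1)/2}$. This is the Hasse invariant of
$E_\mu:y^2=x(x-1)(x-\mu)$. So $\tau_u$ vanishes at $(\mu^p,Q_{\mu^q})$ if and
only if $E_\mu$ is supersingular. In that case the configuration is not
$t/p$-stable, because $|t/p-u|<2$, and hence $(\mu,\mu^q)\notin\cH_t$.

Suppose that $E_\mu$ is ordinary. On $(\mu^p,Q_{\mu^q})$ we have
$\iota(x^p,u+\frac12\one)=0$ and $\iota(x^p,u+\one)=2$. By \eqref{eq:two} and
Lemma \ref{lem:Y}, the transform for $(u,\one)$ is $Q_{\mu^p}$. Lemma
\ref{lem:transform}(a) now shows that
\[
h_p(e)=\#\{\mu\in U:\ E_\mu\text{ is ordinary and }(\mu,\mu^p)\in\cH_s\}.
\]

In case (a), the second condition says that $\mu\in\FF_p$. For $p\ge5$, the
number of $\mu\in\FF_p$ with $E_\mu$ supersingular is $0$ if
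$p\equiv1\pmod4$, and $3\,\#\mathrm{Cl}(\QQ(\sqrt{-p}))$ if $p\equiv3\pmod4$
\cite{AT}. This proves (a).

In case (b) we have $T_{p,s}=1+2\mu$, so the second condition says that
$\mu=-\frac12$. This gives the value of $h_p(e)$. The curve $E_{-1/2}$ over
$\QQ$ has the nonintegral $j$-invariant $21952/9$, so it has no complex
multiplication. Its supersingular primes therefore form an infinite set
\cite{El} of density zero \cite{Se}. A quasi-polynomial with values in
$\{0,1\}$ at all large primes is constant on each invertible residue class
for some modulus. By Dirichlet's theorem, the set of primes where it
vanishes is finite or has positive density. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}(b)]
Here $b_1=\one$, $\bar e=p\one-e$ and $h_p(e)=\eta_0/4$. By Lemma
\ref{lem:stable}(b), the only pair $(m,w)$ in part (a) is $(1,\one)$, and
$\cH_\one$ is the diagonal. By Lemma \ref{lem:removed}(a), the removed points
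are the $(\mu,\mu^p)$ with $H_{\bar e}(\mu,\mu^p)=0$. By Lemma
\ref{lem:toep}, there is one over each root $\lambda\in U$ of $T_{p,\bar e}$,
and there are no others. By Corollary \ref{cor:count}, their number is
$R(\bar e,\mathrm{id})/4=\delta_0|Z_0(\bar e)|/2=(d+1-p)\delta_0/2$.
\end{proof}

\begin{rem}
The vanishing of some $\delta_n$ has a geometric meaning. If all
$\delta_n>0$, the proof of Lemma \ref{lem:removed}(b) shows that $\mu$ is
nonconstant on every component of $\cH_e$. Otherwise, by \eqref{eq:equiv},
$\cH_e$ has $h_p(e)$ components, each open in a line $\{\mu_0\}\times U$. On
such a component the branch points move while the ramification points stay
fixed. The families $f+cx^p$ of \cite[Proposition 5.4]{Os1} and
\cite[\S4]{BZ} are the first examples of this behavior.
\end{rem}

\end{document}
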